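\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\coo}{{\mathcal O}}
\newcommand{\cae}{{\mathcal E}}
\newcommand{\cam}{{\mathcal M}}
\newcommand{\ideal}[1]{{\mathcal I}_{#1}}
\newcommand{\Hom}{{\mathcal H}om}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cpl}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{Lifting Deformations to a Double Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A locally Cohen-Macaulay curve $C$ on a doubling of a smooth surface $F$
determines a flag $Z\subset R\subset P$ on $F$, with $Z$ finite and $R$, $P$
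divisors. Nollet and Schlesinger proved that $C$ follows a general
deformation of $R$ if $H^1(\coo_R(Z+P-F))=0$. We replace $Z$ in this
hypothesis by a suitable double of $Z$, and conclude that the map
$C\mapsto(R,P)$ is flat at $C$. When the vanishing fails, we bound sharply
the codimension of the deformations that lift. On the complex double quadric
we give a necessary and sufficient condition for lifting, valid for every
curve.
\end{abstract}

\maketitle

\section{Introduction}

To show that a nonreduced space curve is a limit of simpler curves, one
usually has to write down a family. If the curve lies on the double $X$ of a
smooth surface $F$, one can instead move a divisor on $F$ and ask whether the
curve follows. Hartshorne and Schlesinger \cite{HS} attached to a curve $C$
in the double plane a triple $\{Z,R,P\}$, where $R\subset P$ are divisors and
$Z\subset R$ is finite. Nollet and Schlesinger extended the construction to
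any ribbon. Their main theorem \cite[Theorem 3.10]{NS} says that a general
deformation of $R$ lifts to $C$ provided
\begin{equation}\label{old}
H^1(\coo_R(Z+P-F))=0,
\end{equation}
and it enters their classification of curves of degree four \cite{NS4}. They
also showed that the general thick $4$-line on a double quadric does not lift
\cite[Example 3.11]{NS}, so some hypothesis is needed. We know of no later
weakening of (\ref{old}). Our aim is to find out how much of it is necessary.

In section 2 we define a sheaf $\coo_R[2Z]\supset\coo_R(Z)$, which equals
$\coo_R(2Z)$ when $Z$ is Cartier on $R$. In section 3 we prove
(Theorem \ref{main}) that if
\begin{equation}\label{new}
H^1(\coo_R[2Z](P-F))=0,
\end{equation}
then the map $C\mapsto(R,P)$ is flat at $C$. Thus every one-parameter
deformation of the pair $(R,P)$, general or not, lifts after a base change.
With no hypothesis at all, the deformations that lift have codimension at
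most the dimension of the group in (\ref{new}). This bound is attained for
every value of that dimension (\ref{sharp}). For integral $R$, condition
(\ref{new}) halves the degree of $Z$ that guarantees lifting
(\ref{compare}). For smooth $R$ the theorem is optimal among statements that
use only the conormal sequence of $P$ along $R$ (\ref{optimal}).

When $R$ is smooth, the group in (\ref{new}) is the usual obstruction space
of a Quot scheme. The difficulty lies with divisors $Z$ that are not Cartier,
for which the obvious definition of $2Z$ makes the theorem false
(\ref{thick}). Our proof adapts Zariski's lemma on derivations \cite{Lip}.
It also uses the flatness of Hilbert schemes of points on planar curves. This
follows from the dimension count of Brun and Hirschowitz \cite{BH} used in
\cite{NS}; see also \cite{Luan,Ran}.

One would most like a condition on the triple that is equivalent to lifting.
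There is none: of two curves with the same triple, one may lift and the other
not (\ref{thick}). We do not give an exact criterion on an arbitrary ribbon,
but in sections 4 and 5 we find one on the complex double quadric, the
principal example of \cite{NS}. There $C$ always lifts unless $P$ consists of
lines of one ruling. In that case the reduced points of $Z$ carry certain
residues, and $C$ lifts if and only if enough disjoint sets of these residues
have a prescribed sum (Theorem \ref{quadric}). Partial sums of residues play
a similar role for differentials on $\PP^1$ \cite{CP,GT}, though we use no
result of that theory. We end by deciding which of the thick $4$-lines above
lift.

\section{Doubling a generalized divisor}

Let $F$ be a smooth projective surface over an algebraically closed field
$k$, and let $X$ be a projective ribbon on $F$ \cite{BE}. The ideal of $F$ in
$X$ has square zero and is an invertible $\coo_F$-module, written
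$\coo_F(-F)$. Curves are locally Cohen-Macaulay of pure dimension one.
Numbered references to \cite{NS} are to the arXiv version.

For a curve $C\subset X$, write $\ideal{C\cap F,F}=\ideal{Z,F}(-P)$ with $Z$
finite and $P$ a divisor, and let $R$ be residual to $C\cap F$ in $C$. Then
$R$ is a divisor on $F$, we have $Z\subset R\subset P$, and $Z$ is
Gorenstein. Put $\coo_R(Z)=\Hom(\ideal{Z,R},\coo_R)$ as in \cite{Har}, and
$\cam=\coo_R(P-F)$. With $\cae=\ideal{P,X}\otimes\coo_R$, the conormal
sequence of $P$ restricts to
\begin{equation}\label{conormal}
0\ra\coo_R(-F)\stackrel{\tau}{\ra}\cae\stackrel{\varpi}{\ra}\coo_R(-P)\ra0 .
\end{equation}
Let $D_{z,r,p}$ be the Hilbert scheme of flags $Z\subset R\subset P$ on $F$
with Hilbert polynomials $z,r,p$; thus $z=\deg Z$. We use the following from
\cite[2.1, 2.2 and the proof of 3.1]{NS}.

\begin{fact}\label{fact}
In a flat family of flags, $\coo_R(Z)$ is flat and commutes with base change.
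The curves with triple in $D_{z,r,p}$ form a locally closed subscheme
$H_{z,r,p}$ of the Hilbert scheme of $X$. It represents flat families of
flags together with a surjection $\phi:\cae\ra\coo_R(Z-F)$ such that
$\phi\tau$ is the natural inclusion. The ideal of the curve is the kernel of
$\ideal{P,X}\ra\coo_R(Z-F)$.
\end{fact}

We regard $\coo_R(Z)$ as a subsheaf of the sheaf of total quotient rings of
$R$. Let $\mathcal T$ be the sheaf of derivations of $\coo_R$ if $k$ has
characteristic zero, and let $\mathcal T=0$ otherwise.

\begin{defn}
Let $\coo_R[2Z]$ be the $\coo_R$-module generated by the products $ss'$ and
the derivatives $\theta(s)$, for $s,s'\in\coo_R(Z)$ and
$\theta\in\mathcal T$. For a curve $C$ with triple $\{Z,R,P\}$ put
$$h(C)=h^1(\coo_R[2Z]\otimes\cam).$$
\end{defn}

Since $Z$ is Gorenstein, on an affine open set $U=\mathrm{Spec}\,O$ of $R$
the module $\coo_R(Z)$ is generated by $1$ and one further element $s_0$. The
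sections of $\coo_R[2Z]$ over $U$ are then the elements
\begin{equation}\label{local}
\alpha+\beta s_0+\gamma s_0^2+\theta(s_0),\qquad
\alpha,\beta,\gamma\in O,\quad\theta\in\mathcal T(U).
\end{equation}

\begin{prop}\label{compare}
\begin{enumerate}
\item $\coo_R(Z)\subset\coo_R[2Z]\subset\Hom(\ideal{Z,R}^2,\coo_R)$, and
$\coo_R[2Z]=\coo_R(2Z)$ if $Z$ is Cartier.
\item $h(C)\leq h^1(\coo_R(Z)\otimes\coo_R(Z)\otimes\cam)\leq
h^1(\coo_R(Z+P-F))$.
\item If $R$ is integral and $2z>R\cdot(K_F+R+F-P)$, then $h(C)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $a,b\in\ideal{Z,R}$ and $s\in\coo_R(Z)$, the element
$ab\,\theta(s)=\theta(abs)-bs\,\theta(a)-as\,\theta(b)$ is regular. This gives
(1). The maps $\coo_R(Z)\ra\coo_R(Z)^{\otimes2}\ra\coo_R[2Z]$ have cokernels
of finite length, which gives (2). If the middle number in (2) is nonzero,
Serre duality yields a nonzero map
$\coo_R(Z)\ra\ideal{Z,R}\otimes\omega_R\otimes\cam^{-1}$. On an integral curve
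it is injective, so $z\leq-z+\deg(\omega_R\otimes\cam^{-1})$. This proves
(3).
\end{proof}

The same argument gives (\ref{old}) only for $z>R\cdot(K_F+R+F-P)$.

The point of the definition is that each section of $\coo_R[2Z]$ is tangent
to a flow. Keep $U$ and $s_0$ as above with $Z\subset U$, let $K$ be the total
quotient ring of $O$, and let $I$ be the ideal of $Z$. For a local Artin
$k$-algebra $(\Lambda,\mm)$ with residue field $k$, let $G(\Lambda)$ be the
set of pairs $(J,s)$ such that $J\subset O\otimes\Lambda$ is an ideal lifting
$I$ with flat quotient, $s\in K\otimes\Lambda$ lifts $s_0$, and
$sJ\subset O\otimes\Lambda$.

\begin{lemma}\label{flow}
Let $n\in H^0(U,\coo_R[2Z])$. For $u\in\mm$ there is a map
$(J,s)\mapsto(J',s')$ of $G(\Lambda)$ to itself, natural in $(\Lambda,u)$ and
equal to the identity for $u=0$, such that $s'\equiv s+un$ modulo $u\mm$.
\end{lemma}

\begin{proof}
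Write $n$ in the form (\ref{local}) and compose the three maps sending
$(J,s)$ to
$$(J,\,s+u\alpha+u\beta s),\qquad(vJ,\,s/v),\qquad
(e^{u\theta}J,\,e^{u\theta}s),$$
where $v=1-u\gamma s$, a unit of $K\otimes\Lambda$. The last map is omitted in
positive characteristic. Only the second needs comment. We have
$vJ\subset O\otimes\Lambda$ because $sJ\subset O\otimes\Lambda$. Multiplication
by $v$ is a map $J\ra O\otimes\Lambda$ of flat $\Lambda$-modules that reduces
to the injection $I\ra O$, so its cokernel is flat and lifts $O/I$. Finally
$(s/v)(vJ)=sJ$, and $s/v\equiv s+u\gamma s_0^2$ modulo $u\mm$.
\end{proof}

\section{Families}

Let $H_r$ be the Hilbert scheme of the divisors $R$ on $F$, and $D_{r,p}$ that
of the pairs $R\subset P$. We say that $C$ {\it lifts} if it satisfies the
conclusion of \cite[Theorem 3.10]{NS}: each irreducible component of $H_r$
containing $R$ is dominated by an irreducible component of $H_{z,r,p}$
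containing $C$. We study the projection
$$\pi:H_{z,r,p}\ra D_{r,p}.$$
Fix a curve $C$, let $Y$ be the fibre of $\pi$ through $C$, and put
$$\nu=2z+\chi(\cam),\qquad\delta(C)=\dim_CY-\nu .$$
Choose an ample effective divisor $A$ on $F$ that misses $Z$, contains no
component of $R$, and satisfies $H^1(\cam(A))=0$. Put $a=A\cdot R$.

We will use a standard criterion \cite[11.3.8]{EGA}: if a morphism is flat
with Cohen-Macaulay fibres, and $c$ equations cut a fibre in codimension $c$
at a point, then near that point they form a regular sequence and define a
subscheme flat over the base.

\begin{prop}\label{equations}
Near $C$, the scheme $H_{z,r,p}$ is defined by $a$ equations in a scheme
$\widetilde H$ that is a flat local complete intersection of relative
dimension $\nu+a$ over $D_{r,p}$. If $Z$ is Cartier on $R$, then
$\widetilde H$ is smooth over $D_{r,p}$ at $C$.
\end{prop}

\begin{proof}
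The scheme $D_{z,r,p}$ is the zero scheme of a section of a bundle of rank $z$
on $\mathrm{Hilb}^z(F)\times D_{r,p}$, and $\mathrm{Hilb}^z(F)$ is smooth of
dimension $2z$ \cite{Fog}. The subschemes of $F$ of length $j$ supported at a
given point form a family of dimension $j-1$ \cite{Bri,Iar}, so
$\dim\mathrm{Hilb}^z(R)\leq z$. Hence $D_{z,r,p}$ is a flat local complete
intersection of relative dimension $z$ over $D_{r,p}$. It is smooth over
$D_{r,p}$ where $Z$ is Cartier \cite[3.6]{NS}.

Restrict to the open set of flags for which $A$ has the three properties
above. Let $\widetilde H$ parametrize such flags together with a map
$\phi:\cae\ra\coo_R(Z+A-F)$ for which $\phi\tau$ is the inclusion. Since
$H^1(\coo_R(Z)\otimes\cam(A))=0$, sequence (\ref{conormal}) and base change
show that $\widetilde H$ is a torsor under the vector bundle with fibres
$H^0(\coo_R(Z)\otimes\cam(A))$. This bundle has rank $z+a+\chi(\cam)$, so
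$\widetilde H$ has relative dimension $\nu+a$.

The polar part of $\phi$ along $A$ vanishes on the image of $\tau$. It
therefore defines a section $\mu$ of the bundle of rank $a$ with fibres
$H^0(\cam(A)|_{A\cap R})$. By Fact \ref{fact}, $H_{z,r,p}$ is locally the open
subscheme of $\{\mu=0\}$ on which $\phi$ maps onto $\coo_R(Z-F)$.
\end{proof}

\begin{prop}\label{bound}
We have $0\leq\delta(C)\leq h(C)$. If $h(C)=0$, the $a$ equations have
independent differentials at $C$ on the fibre of $\widetilde H$.
\end{prop}

\begin{proof}
The first inequality follows from Proposition \ref{equations}. For the second
put $c=a-h(C)$ and $V=H^0(\cam(A)|_{A\cap R})$. Since
$H^1(\coo_R[2Z]\otimes\cam(A))=0$, there are global sections $n_1,\dots,n_c$
of $\coo_R[2Z]\otimes\cam(A)$ whose polar parts $\bar n_i\in V$ are linearly
independent.

Choose a dense affine open set $U\subset R\setminus A$ containing $Z$, on
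which the line bundles in (\ref{conormal}) are trivial. Let $e\in\cae(U)$ lift
the generator of $\coo_R(-P)$. The surjection of $C$ sends $e$ to an element
$s_0$ that generates $\coo_R(Z)$ together with $1$. The Mayer-Vietoris
sequence and the vanishing of $H^1(\cam(A))$ give a $k$-linear map
$$\psi:H^0(U\setminus Z,\cam)\ra H^0(R\setminus Z,\cam(A))$$
such that $\psi(b)-b$ is regular on $U$ for all $b$. We may take
$\psi(n_i)=n_i$.

Let $\widehat\coo$ be the completed local ring of $Y$ at $C$, and let
$(\Lambda,\mm)$ be an Artin quotient of $\widehat\coo[[u_1,\dots,u_c]]$. The
universal family gives a map $\phi$ over $\Lambda$, and a pair
$(J,s)\in G(\Lambda)$ with $s=\phi(e)$. Applying Lemma \ref{flow} for
$(n_1,u_1),\dots,(n_c,u_c)$ in turn, we obtain $(J',s')$ with
$$s'-s\equiv\textstyle\sum u_in_i\pmod{\mm^2}.$$
Let $Z'$ be defined by $J'$. As $s'-s$ is regular on $U\setminus Z$, we may set
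$$\phi'=\phi+\psi(s'-s)\circ\varpi .$$
On $U$, the element $\phi'(e)$ differs from $s'$ by a regular function. Off
$Z$, the map $\phi'$ has poles bounded by $A$. Thus $(Z',\phi')$ is a
$\Lambda$-point of the fibre $\widetilde Y$ of $\widetilde H$, and
$\mu(\phi')\equiv\sum u_i\bar n_i$ modulo $\mm^2$.

The construction is natural in $\Lambda$, so it defines a homomorphism
$$\widehat\coo_{\widetilde Y,C}\ra\widehat\coo[[u_1,\dots,u_c]].$$
Modulo the $u_i$ this is the quotient map onto $\widehat\coo$. The images of
the coordinates of $\mu$ span the $u_i$ modulo the square of the maximal
ideal. Hence the homomorphism is surjective on cotangent spaces, and so
surjective. Therefore $\dim_CY+c\leq\nu+a$, that is, $\delta(C)\leq h(C)$. If
$c=a$, the same computation shows that the coordinates of $\mu$ have
independent differentials.
\end{proof}

\begin{thm}\label{main}
Let $C\subset X$ be any curve, with triple $\{Z,R,P\}$.
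\begin{enumerate}
\item Let $B\subset D_{r,p}$ be an irreducible closed set containing $(R,P)$,
and let $W$ be any irreducible component of $\pi^{-1}(B)$ containing $C$.
Then $\overline{\pi(W)}$ has codimension at most $\delta(C)\leq h(C)$ in $B$.
\item If $\delta(C)=0$, in particular if $H^1(\coo_R[2Z](P-F))=0$, then $\pi$
is a flat local complete intersection of relative dimension $\nu$ at $C$, and
$C$ lifts.
\item If $Z$ is Cartier on $R$ and $H^1(\coo_R(2Z+P-F))=0$, then $\pi$ is
smooth at $C$.
\end{enumerate}
\end{thm}

\begin{proof}
By flatness, the part of $\widetilde H$ over $B$ has pure dimension
$\dim B+\nu+a$. Hence $\dim W\geq\dim B+\nu$. By semicontinuity the general
fibre of $W\ra\overline{\pi(W)}$ has dimension at most $\nu+\delta(C)$. This
proves (1).

If $\delta(C)=0$, the $a$ equations cut $\widetilde Y$ in codimension $a$ at
$C$, and the flatness criterion applies. Near $(R,P)$, the scheme $D_{r,p}$ is
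the product of $H_r$ and the Hilbert scheme of the divisors $P-R$. Given a
component $B_0$ of $H_r$ containing $R$, apply (1) to the product of $B_0$
with a component of the second factor containing $P-R$. The resulting $W$
dominates $B_0$, and so does any component of $H_{z,r,p}$ containing $W$. This
proves (2). Part (3) follows from the last sentences of Propositions
\ref{equations} and \ref{bound}.
\end{proof}

\begin{example}
Let $F\subset\PP^3$ be smooth of degree $d$, let $X=2F$, and suppose $R=P$ is
integral. By Proposition \ref{compare}, $C$ lifts whenever $z>(d-2)\deg R$. On
the other hand, Riemann-Roch shows that (\ref{old}) cannot hold unless
$z>(2d-4)\deg R-p_a(R)$. For a smooth rational curve on a cubic surface, the
two bounds are $z>\deg R$ and $z>2\deg R$.
\end{example}

The fibre $Y$ and the numbers $\delta(C)$ and $h(C)$ depend on $X$ only
through $\cam$ and the class $e\in H^1(\cam)$ of (\ref{conormal}). When $R$ is
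smooth, these data cannot support a better theorem.

\begin{prop}\label{optimal}
Suppose $R$ is smooth and connected. There is a projective ribbon $X'$ on
$R\times\PP^1$ for which the pair $R'=P'=R\times\{0\}$ has the same data
$(\cam,e)$, and hence the same fibre $Y$, such that on $X'$:
\begin{enumerate}
\item if $h(C)>0$, then $\pi$ is not surjective on tangent spaces at $C$;
\item if $\delta(C)>0$, then the general curve of some component of $Y$
through $C$ does not lift.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a general $e'\in H^1(\cam)$, and represent $e,e'$ by cocycles on an
affine cover $\{U_i\}$ of $R$. Glue the split ribbons on $U_i\times\PP^1$ with
ideal $\cam\boxtimes\coo$ by means of the derivations
$(e_{ij}+te'_{ij})\,\partial/\partial t$. The result $X'$ is projective,
because $H^2(\cam\boxtimes\coo)=0$ allows an ample line bundle to extend. With
a suitable sign convention, the conormal sequence of $R\times\{t\}$ has class
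$e+te'$.

A lifting of $C$ over $k[t]/(t^2)$ is given by rational sections
$s_i+t\dot s_i$ of $\cam$ on $U_i$, with coboundary $e+te'$ up to sign. The
poles of $\dot s_i$ are bounded by $2Z$, so $e'$ maps to zero under the
surjection $H^1(\cam)\ra H^1(\cam(2Z))$. This is impossible for general $e'$
if $h(C)>0$.

The pairs consisting of a divisor $Z$ of degree $z$ and a generator of
$\cam(Z)|_Z$ form an irreducible variety of dimension $2z$, and the coboundary
maps it to $H^1(\cam)$. The fibre of $\pi$ belonging to a given class is a
torsor under $H^0(\cam)$ over the preimage of that class, again up to sign.
For a general class it is therefore empty or of pure dimension $\nu$. As $e'$
is general, this applies to $e+te'$ for general $t$. So each component of
$H_{z,r,p}$ that dominates the family $\{R\times\{t\}\}$ has dimension $\nu+1$
and meets $Y$ in dimension at most $\nu$. It cannot contain a component of $Y$
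of larger dimension.
\end{proof}

\section{Separating lines}

From now on $k=\Cpl$, and limits are taken in the classical topology. This
section proves the local statement (\ref{separate}) that we need on the double
quadric.

The {\it rank} of a linear functional $s$ on $\Cpl[x,t]$ is the rank of the
bilinear form $s(\varphi\varphi')$. When it is finite, the kernel of the form
is the ideal of a Gorenstein scheme $Z_s\subset\mathbb A^2$ of that length, and
$s$ is the sum of its parts $s_p$ at the points $p\in Z_s$. A functional on a
finite Gorenstein scheme $Z$ has $Z_s=Z$ exactly when it is nonzero on the
socle at each point. We call $p$ {\it simple} if it has length one, and
{\it multiple} otherwise. The {\it weight} of $p$ is $s_p(1)$, and $\ell(s)$
denotes the total length of the multiple points. Writing $\ev_p$ for
evaluation at $p$, we have:
\begin{equation}\label{socle}
\text{adding a multiple of $\ev_p$ at a multiple point $p$ does not change
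$Z_s$.}
\end{equation}

Rank is lower semicontinuous under pointwise convergence. An
{\it approximation} of $s$ is a sequence of functionals $\tilde s\ra s$ whose
ranks are at most that of $s$. The Gram matrix of a basis of $\coo_{Z_s}$ then
stays invertible. Hence the ranks are eventually equal, $Z_{\tilde s}\ra Z_s$,
and the part of $\tilde s$ near $p$ tends to $s_p$.

Say that $s$ is {\it balanced} if $Z_s$ is supported on the line $t=0$ and
$s(t^j)=0$ for all $j\geq1$. Let $\kappa(s)$ be the least integer with
$t^\kappa=0$ on $Z_s$. For balanced $s$,
\begin{equation}\label{isotropic}
2\kappa(s)\leq\ell(s)\quad\text{if }\ell(s)>0 .
\end{equation}
Indeed, discard the simple points and use (\ref{socle}) to make $s(1)=0$. Then
$\Cpl[t]/(t^\kappa)$ is an isotropic subspace.

The {\it type} of a point $p$ on the line $t=0$ is the list of sizes of the
Jordan blocks of $t$ on $\coo_{Z_s,p}$. A point of type $(\lambda)$ with
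$\lambda\geq2$ is called {\it vertical}. Put
$y_p=\sum_js_p(t^j)\,t^{-j-1}$, so that $s_p(\varphi(t))=\oint\varphi\,y_p$.
Here $\oint$ is integration against $dt/2\pi i$ around a small fixed disc
$\Delta$. For types $(\lambda)$ and $(\lambda,1)$ with $\lambda\geq2$, the
element $t^{\lambda-1}$ spans the socle, so $y_p$ has a pole of order exactly
$\lambda$. At any point where $t^{j-1}\neq0$, a small change of $y_p$ by terms
of pole order at most $j$ comes from a small change of $s_p$ on the same
scheme.

\begin{lemma}\label{split}
Divide the Jordan blocks at $p$ into groups. Then $s_p$ has an approximation,
with the same restriction to $\Cpl[t]$, whose points lie on $t=0$ and have
these groups as their types.
\end{lemma}

\begin{proof}
Write $V=\coo_{Z_s,p}=\bigoplus_jM_j\otimes\Cpl[t]/(t^j)$ as a
$\Cpl[t]$-module. An endomorphism $S$ of this module induces an endomorphism
$S_j$ of $M_j=\ker t^j/(\ker t^{j-1}+t\ker t^{j+1})$. The generalized
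eigenspace of $S$ for $\beta$ has as many blocks of size $j$ as the
multiplicity of $\beta$ in $S_j$. Choose bases of the $M_j$ in which
multiplication by $x$ is triangular. Let $S=x+\epsilon\bigoplus N_j\otimes1$,
where the $N_j$ are diagonal and two diagonal entries agree exactly when their
blocks are in the same group. Then
$\tilde s(\varphi)=s_p(\varphi(S,t)\cdot1)$ has the required properties as
$\epsilon\ra0$.
\end{proof}

\begin{lemma}\label{hook}
Let $p$ have type $(\lambda,1)$ with $\lambda\geq2$. Consider a sequence
$\tilde y=(t-\zeta)/G$ such that $\zeta\ra0$, $G\ra t/y_p$ uniformly on
$\Delta$, $G(\zeta)\neq0$ and $G'(\zeta)^2/G(\zeta)\ra0$. Then $s_p$ has an
approximation with $\tilde s(\varphi(t))=\oint\varphi\tilde y$, for which $t$
maps $Z_{\tilde s}$ isomorphically onto $\{G=0\}$. In particular this holds
for $\tilde y=y_p+\epsilon t^{-\lambda-1}$, and gives a vertical point of type
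$(\lambda+1)$.
\end{lemma}

\begin{proof}
The form is nondegenerate on $\Cpl[t]/(t^\lambda)$. Its orthogonal complement
in $\coo_{Z_s,p}$ is spanned by an element $\xi$ with $t\xi=0$, $s_p(\xi)=0$
and $s_p(\xi^2)\neq0$. Now $\xi^2$ lies in
$\ker t=\langle\xi,t^{\lambda-1}\rangle$. The coefficient of $\xi$ is zero,
since $\xi$ is nilpotent and is not a multiple of $t^{\lambda-1}$. After
scaling, $\xi^2=-1/(ty_p)$. Write $x=\chi(t)+c\,\xi$.

Choose $\eta$ with $\eta^2=G(\zeta)$, and write
$G=\eta^2+G'(\zeta)(t-\zeta)+(t-\zeta)^2G_2$. Then $G_2\ra1/(ty_p)$. Modulo
$G$, the function $\tilde\xi=\eta/(t-\zeta)$ satisfies
$$(t-\zeta)\tilde\xi=\eta,\qquad
\tilde\xi^2=-\frac{G'(\zeta)}{\eta}\,\tilde\xi-G_2 .$$
These relations tend to those of $\xi$. Put
$\tilde s(\varphi)=\oint\varphi(\chi+c\,\tilde\xi,t)\,\tilde y$, where the
first factor is replaced by a holomorphic representative modulo $G$. The
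relations reduce that factor to a convergent holomorphic function of $t$ plus
a convergent constant times $\tilde\xi$. Since
$\oint\tilde\xi\tilde y=\eta\oint1/G\ra0$, we get $\tilde s\ra s_p$. The rank
of $\tilde s$ is at most $\lambda+1$, which proves the first assertion. In the
special case $G$ is $t^{\lambda+1}$ times a convergent unit, so
$G'(\zeta)^2/G(\zeta)=O(\zeta^{\lambda-1})$.
\end{proof}

Let $y$ be a meromorphic germ with a pole at $0$; its {\it order} is the order
of the pole. A {\it deformation} of $y$ is a sequence of functions $\tilde y$
with simple poles such that $1/\tilde y$ is holomorphic and tends to $1/y$
uniformly on $\Delta$. We always take $\Delta$ so small that the finitely many
fixed functions in play have no zeros or poles on it other than $0$. Several
functions are {\it linked} if the graph joining those with a common pole is
connected.

\begin{lemma}\label{poles}
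Let $y=y_1+y_2$ or $y=y_1+y_2+y_3$, where the terms have orders
$\kappa\geq\lambda_2\geq\lambda_3\geq2$. Assume that the order of every partial
sum is the largest order of its terms. Then any deformation $\tilde y$ is a
sum of linked deformations $\tilde y_i$, whose poles are those of $\tilde y$
together with $j$ new ones, in each of these cases:
\begin{enumerate}
\item[(a)] there are two terms and $0\leq j\leq\lambda_2/2$;
\item[(b)] there are three terms, $\lambda_2$ and $\lambda_3$ are odd, and
$j=(\lambda_2+\lambda_3)/2$.
\end{enumerate}
For each member of the sequence, the new poles can be made to avoid a given
finite set.
\end{lemma}

\begin{proof}
We use the following remark. If $f$ and $g$ are holomorphic without common
zeros and $f/g$ is nonconstant, then for general $\gamma$ the zeros of
$f-\gamma g$ in $\Delta$ are simple and avoid a given finite set.

(a) Put $b=t^j$, $a=t^jy_2/y_1$ and $d=1/(yab)$. These are holomorphic, and $d$
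vanishes to order $\lambda_2-2j$. The decomposition $y=y_1+y_2$ reads
\begin{equation}\label{three}
\frac1{abd}=\frac1{a(a+b)d}+\frac1{b(a+b)d}.
\end{equation}
Distribute the zeros of $1/\tilde y$ so as to write
$1/\tilde y=\tilde a\tilde b\tilde d$, with factors tending to $a,b,d$. Define
$\tilde y_1$ and $\tilde y_2$ by (\ref{three}). The new poles are the $j$ zeros
of $\tilde a+\tilde b$. They are simple and avoid the given set and the old
poles, once we multiply $\tilde a$ and divide $\tilde d$ by a general constant
tending to $1$. The two functions have $\lambda_2-j>0$ common poles.

(b) Whenever $a-c=lq$, clearing denominators gives the identity
\begin{equation}\label{four}
\frac1{abc}=\frac1{al(a-bq)}+\frac1{b(a-bq)(c-bq)}-\frac1{cl(c-bq)}.
\end{equation}
We first write $y=y_1+y_2+y_3$ in this form. Define $\rho$ and $\vartheta$ by
$$\rho^2=-\frac{y_1y_3}{yy_2},\qquad
\vartheta=\frac{\rho\,(y_2+y_3)}{(1-\rho)\,y_1},$$
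choosing the sign so that $\rho(0)\neq1$. They are holomorphic, and vanish to
orders $e=(\lambda_2-\lambda_3)/2$ and $e+\kappa-\lambda_2$. Thus
$1/(y\vartheta\rho t)$ vanishes to the even order $\lambda_3-1>0$. Let $c$ be a
square root of it, and put
$$a=\vartheta c,\qquad b=\rho t,\qquad l=t,\qquad q=(a-c)/t.$$
Then $abc=1/y$, and substitution gives
$$a-bq=\frac{c\rho y}{y_1},\qquad c-bq=\frac{ay_1}{\rho y_2}.$$
It follows that the three terms on the right of (\ref{four}) are $y_1,y_2,y_3$,
and that $c-bq$ vanishes to order $(\lambda_3-1)/2>0$. Also $a\neq c$, since
otherwise $y_1+y_3=0$.

Now write $1/\tilde y=\tilde a\tilde b\tilde c$ with factors tending to
$a,b,c$. Multiply $\tilde a$ and divide $\tilde b$ by a general constant
tending to $1$. Then the zeros of $\tilde a-\tilde c$ are simple and avoid the
given set and the old poles. Using one of these zeros, write
$\tilde a-\tilde c=\tilde l\tilde q$ with $\tilde l\ra t$ linear and
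$\tilde q\ra q$. The function $\tilde b\tilde q$ has no zero in common with
$\tilde a$ or $\tilde c$. So after rescaling $\tilde l$ and $\tilde q$ in the
same way, the zeros of $\tilde a-\tilde b\tilde q$ and of
$\tilde c-\tilde b\tilde q$ are simple and avoid the given set, the old poles
and the zeros of $\tilde a-\tilde c$. In particular these two functions have no
common zero.

Define the $\tilde y_i$ by (\ref{four}). Each old pole occurs in one of them
and each new pole in two, so there are $(\lambda_2+\lambda_3)/2$ new poles. The
zeros of $\tilde l$ and of $\tilde c-\tilde b\tilde q$ link $\tilde y_3$ to
$\tilde y_1$ and $\tilde y_2$.
\end{proof}

\begin{prop}\label{separate}
Let $s$ be balanced, let $m\geq1$ satisfy $\kappa(s)\leq m\leq\ell(s)/2$, and
let $w_1+\dots+w_m=s(1)$. Then $s$ has an approximation by sums
$s_1+\dots+s_m$, where $s_i(1)=w_i$ and the $Z_{s_i}$ are nonempty subschemes
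of distinct reduced lines $t=t_i$.
\end{prop}

\begin{proof}
The case $m=1$ is trivial. For $m\geq2$ we use descending induction on
$\kappa=\kappa(s)$. By a diagonal argument, we may replace $s$ by the terms of
any approximation with the same value $s(1)$. We may also discard simple points
whenever they appear: subtract their weights from $w_1$, and at the end move
them onto the line $t=t_1$.

{\it Step 1.} We reduce to one of two cases:
\begin{enumerate}
\item[(i)] all points are vertical;
\item[(ii)] $\ell(s)=2m$, $\kappa\geq2$, one point has type $(\kappa,1)$, and
the others are vertical.
\end{enumerate}
If $\kappa=m$, split each point into single blocks by Lemma \ref{split}. By
(\ref{isotropic}) we still have $\ell\geq2m$, so we reach (i).

Suppose $\kappa<m$. By Lemma \ref{split} we may assume, without lowering
$\ell$, that each point is vertical or has type $(\lambda,1)$ or $(1,1,1)$. If
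$\kappa=1$, there are at least two points because $\ell\geq4$. Choose socle
elements $\sigma_1,\sigma_2$ at two of them with $s(\sigma_i)=1$. The
functional $\varphi\mapsto s(\varphi(x,\epsilon(\sigma_1-\sigma_2)))$ is
balanced, with the same $\ell$ and with $\kappa=2$, so induction applies.

Let $\kappa\geq2$. Replacing $t$ by a small socle element turns the types
$(1,1)$ and $(1,1,1)$ into $(2)$ and $(2,1)$. Lemma \ref{hook} turns
$(\lambda,1)$ into $(\lambda+1)$ for $2\leq\lambda<\kappa$. Each of these moves
changes $y_p$ by a small term of order at most $\kappa$. We keep $s$ balanced
by making the opposite change at a point where $t^{\kappa-1}\neq0$. Now every
point is vertical or has type $(\kappa,1)$. If two have the latter type, change
their functions $y_p$ by $\pm\epsilon t^{-\kappa-1}$, using Lemma \ref{hook}.
This raises $\kappa$ by one, and induction applies. If just one has that type
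and $\ell>2m$, split off a simple point to reach (i). What remains is (i) or
(ii).

{\it Step 2.} Number the points $p_0,p_1,\dots$, with functions $y_i$ of orders
$\lambda_i\geq2$. Take $\lambda_0=\kappa$, and in case (ii) let $p_0$ be the
point that is not vertical. Perturb the leading coefficients of $y_1,y_2,\dots$
and compensate in $y_0$, so that no leading terms cancel in any partial sum of
$y_1,y_2,\dots$. Put $w=s(1)$, and subtract $w\,\ev_{p_0}$ from $s$ for the
moment. Then $\sum y_i=0$, and we may assume $\lambda_1=\kappa$. We construct
linked functions $\tilde y_i$ with sum zero and with exactly $m$ distinct poles
in all.

In case (i), start with any deformation $\tilde y_0$. It has $\kappa$ poles,
and $-\tilde y_0$ is a deformation of $y_1+y_2+\cdots$. Split off
$y_2,y_3,\dots$ from this sum, singly or in pairs, by Lemma \ref{poles}. Each
pole of a sum is a pole of one of its terms, so the functions remain linked.
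Using only (a), we obtain any number of poles from $\kappa$ to
$\kappa+\sum_{i\geq2}\lfloor\lambda_i/2\rfloor$. Each use of (b) on a pair of
odd orders raises the last number by one, up to $\lfloor\ell/2\rfloor$. Hence
we can obtain $m$.

In case (ii) we have $2m=2\kappa+1+\sum_{i\geq2}\lambda_i$, so we may assume
that $\lambda_2$ is odd. Put $j=(\lambda_2+1)/2\geq2$ and $y'=-y_0-y_2$, and
let
$$b=t^j,\qquad a=t^jy_2/y',\qquad d=-1/(y_0ab).$$
Then (\ref{three}) is the decomposition $-y_0=y'+y_2$, but now $d$ has a simple
pole at $0$. Substitute $\tilde a=a-\epsilon+\eta t$ and $\tilde b=b+\epsilon$
in (\ref{three}), choosing first $\eta$ and then $\epsilon$ general and small.
The function $(\tilde a+\tilde b)d=(a+b+\eta t)d$ is holomorphic with $j-1>0$
zeros. These zeros and those of $\tilde a$ and $\tilde b$ are simple and
distinct. We obtain deformations $\tilde y'$ and $\tilde y_2$, and a function
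$\tilde y_0=t/G$ with $G=-td\,\tilde a\tilde b$. The three are linked, have sum
zero, and have $\kappa+j$ poles in all. Since $a$ and $b$ vanish to order at
least two,
$$G(0)\neq0,\qquad G'(0)^2/G(0)=O\big((|\epsilon|+|\eta|)^2\big),$$
so Lemma \ref{hook} applies to $\tilde y_0$. The remaining orders
$\lambda_3,\lambda_4,\dots$ have even sum. Split off their terms from
$\tilde y'$, using (a) with $\lambda_i/2$ new poles for each even order and (b)
for pairs of odd orders. The total number of poles is $m$.

{\it Step 3.} At a vertical point $p_i$ we have $x=\chi_i(t)$ for some
polynomial $\chi_i$, and the functional
$\varphi\mapsto\oint\varphi(\chi_i(t),t)\,\tilde y_i$ approximates $s_{p_i}$.
At $p_0$ in case (ii) use Lemma \ref{hook}. The sum $\tilde s$ of these
functionals has a reduced scheme $\tilde Z$ lying on $m$ distinct lines
$t=t_i$. The total weight on each line is zero, because $\sum\tilde y_i=0$.

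Form the bipartite graph whose vertices are the points $p_i$ and the $m$ lines,
and whose edges are the points of $\tilde Z$. It is connected because the
$\tilde y_i$ are linked. We can therefore choose numbers $c_q$, for
$q\in\tilde Z$, that sum to $w_i$ on the $i$-th line, to $w$ near $p_0$, and to
zero near the other points $p_i$. Only finitely many graphs occur, so the $c_q$
can be taken bounded. Then $\tilde s+\sum c_q\ev_q$ is the required
approximation of the original functional.
\end{proof}

\section{The double quadric}

Let $Q\subset\PP^3$ be a smooth quadric and $X=2Q$. Suppose first that $P$
consists of lines of one ruling. Choose affine coordinates $x,t,w$ in which $Q$
has equation $q=w-xt$, the lines of $P$ are of the form $t=c$ on $Q$ with $c$
finite, and $Z$ misses $x=\infty$. These are open conditions on the curve.
Write $R=\{f(t)=0\}$ and $P=\{f(t)g(t)=0\}$ with $f$ and $g$ monic.

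The surjection $\phi$ is determined by the rational function $\sigma$ on $R$
with $\phi(fg)=-\sigma q$. Expand it at $x=\infty$ as
$\sigma=\sum_i\sigma_i(t)\,x^{-i-1}$, with $\sigma_i\in\Cpl[t]/(f)$. Define a
functional on $\Cpl[x,t]$ by
$$s(x^i\varphi(t))=\sum_{f(c)=0}\mathrm{Res}_{t=c}
\frac{\varphi\,\sigma_i\,dt}{f}\qquad(i\geq0).$$

\begin{lemma}\label{dictionary}
This construction identifies the open part of $H_{z,r,p}$ just described with
the space of triples $(f,g,s)$ such that $s$ has rank $z$, $f$ vanishes on
$Z_s$, and
\begin{equation}\label{trace}
s(\varphi(t))=\sum_{f(c)=0}g(c)\,\varphi(c)
\qquad\text{for all }\varphi\in\Cpl[t],
\end{equation}
where roots are counted with multiplicity. Moreover $Z=Z_s$.
\end{lemma}

\begin{proof}
The residue pairing on $\Cpl[t]/(f)$ is perfect. So the polar parts
$\sum_{i\geq0}\sigma_ix^{-i-1}$ correspond bijectively to the functionals on
$\Cpl[x,t]/(f)$, compatibly with multiplication by polynomials. This identifies
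$\coo_R(Z)/\coo_R$ with the dual of $\coo_Z$. Hence $\phi$ maps onto
$\coo_R(Z-Q)$ on the affine chart if and only if $Z_s=Z$.

Near $x=\infty$ we use the chart of $\PP^3$ with coordinates $1/x$, $t/x$ and
$t'=w/x=t+q/x$. There $Q$ has equation $q'=q/x^2$, and $\ideal{P,X}$ is
generated by $q'$ and $(fg)(t')=fg+(fg)'q/x$. Since
$$\phi\big((fg)(t')\big)=x^2\big({-\sigma}+(fg)'/x\big)\,q',$$
the map $\phi$ is regular at infinity if and only if
$\sigma=(fg)'/x+O(x^{-2})$. This says that $\sigma$ has no polynomial part and
that $\sigma_0\equiv f'g$ modulo $f$, which is (\ref{trace}). The
correspondence is algebraic in both directions, so it respects limits.
\end{proof}

In particular the simple points of $Z$ have weights. If $R=P$ is the $m$-fold
line $t^m=0$, then a simple point $(x_0,0)$ has weight $\rho$ when $\sigma$ has
polar part $\rho\,t^{m-1}/(x-x_0)$ there.

\begin{thm}\label{quadric}
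Let $C$ be a curve on the complex double quadric, with triple $\{Z,R,P\}$.
\begin{enumerate}
\item If $P$ has type $(a,b)$ with $a,b>0$, then $C$ lifts.
\item Suppose $P$ consists of lines of one ruling. For a line $L=\{t=c\}$ of
$R$, let $m$ and $n$ be its multiplicities in $R$ and $P-R$, and let $\ell$ be
the total length of the multiple points of $Z$ on $L$. Then $C$ lifts if and
only if, for every such $L$, the simple points of $Z$ on $L$ contain
$$\max\big(0,\;m-n-\lfloor\ell/2\rfloor\big)$$
pairwise disjoint nonempty sets, each of total weight $g(c)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Here $H^1(\coo_Q(P-Q))=0$ and $\omega_Q=\coo_Q(-Q)$. If $R\neq P$, then
$H^2(\coo_Q(P-R-Q))=0$ by duality, so $H^1(\cam)=0$, as noted in
\cite[2.8]{NS}. If $R=P$, then $\cam=\omega_R$ and $H^0(\coo_R)=\Cpl$, so
(\ref{old}) holds unless $Z$ is empty. In these cases $C$ lifts by Theorem
\ref{main}. If $R=P$ and $Z$ is empty, then $C$ is a Cartier divisor on $X$.
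The vanishing of $H^1(\coo_Q(P-Q))$ shows that every section of $\coo_Q(P)$
extends to a section of $\coo_X(C)$, so again $C$ lifts.

(2) A curve with $R$ reduced lifts. Indeed, move each line of $R$ together with
the part of $Z$ on it. If the line lies in $P-R$, move a root of $g$ along with
it; otherwise rescale that part of $s$ to preserve (\ref{trace}). The curves
that lift form a closed set. Hence $C$ lifts if and only if $(f,g,s)$ is a limit
of triples $(\tilde f,\tilde g,\tilde s)$ as in Lemma \ref{dictionary} with
$\tilde f$ squarefree. For such a triple, (\ref{trace}) says that the total
weight on each line $t=t_i$ of $\tilde R$ is $\tilde g(t_i)$. The question can
be treated near each line $L$ separately. We take $c=0$, write $s$ for the part
supported on $L$, and put $\gamma=g(0)$. By (\ref{trace}), $s$ is balanced and
$s(1)=m\gamma$. Also $\kappa(s)\leq m$.

Suppose that $C$ is such a limit. Pass to a subsequence in which the points of
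$Z_{\tilde s}$ are distributed in a constant way among the $m$ lines tending to
$L$. Let $Z'$ be the part of $Z_{\tilde s}$ that tends to the multiple points
of $Z$.

We claim that no line meets $Z'$ in length exactly one. Suppose one does, in a
point $p'$ tending to $p$. The total weight on that line is bounded, and so are
the weights of its other points, which tend to simple points. So the weight of
$p'$ is bounded, and we may assume that it tends to some $\rho$. Removing $p'$
from the part of $\tilde s$ near $p$, we find that $s_p-\rho\,\ev_p$ has
smaller rank than $s_p$. This contradicts (\ref{socle}).

Thus at most $\lfloor\ell/2\rfloor$ lines meet $Z'$, and at most $n$ lines are
roots of $\tilde g$. Each remaining line has nonzero weight, so it meets
$Z_{\tilde s}$. Its points tend to a nonempty set of simple points of total
weight $\gamma$. This proves necessity.

Conversely, suppose we are given $j=\max(0,m-n-\lfloor\ell/2\rfloor)$ such
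sets. Put $m'=\min(m,\lfloor\ell/2\rfloor)$, so that $m-n\leq j+m'\leq m$. Move
the $j$ sets onto $j$ distinct lines tending to $L$. The rest of $s$ is
balanced, and its total weight is $(m-j)\gamma$. This equals $m'\gamma$, because
either $n=0$ or $\gamma=0$.

If $\ell>0$, then $1\leq\kappa\leq m'$ by (\ref{isotropic}). Proposition
\ref{separate} spreads the rest of $s$ over $m'$ further lines, each of weight
$\gamma$; the first $j$ lines can be chosen distinct from these. If $\ell=0$,
the rest consists of simple points of total weight zero. Put them on one of the
$j$ lines, or on a new line if $j=0$, in which case $\gamma=0$.

We have now approximated $s$ by functionals that occupy between $m-n$ and $m$
distinct lines, each of weight $\gamma$. Add empty lines tending to $L$ until
there are $m$, and let these $m$ lines give the roots of $\tilde f$ near $0$.
At most $n$ are empty, so we can choose $\tilde g\ra g$ vanishing on the empty
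ones. On each other line $t=t_i$, add $\tilde g(t_i)-\gamma$ times the
evaluation at one of its points. These corrections tend to zero and do not
raise the rank. The resulting triples satisfy (\ref{trace}) and tend to
$(f,g,s)$.
\end{proof}

\begin{example}\label{thick}
Let $R=P=2L$ with $L=\{t=0\}$, and let $Z\subset L$. Then $\sigma=t\,r(x)$,
where $r$ is a rational function with polar divisor $Z$ and $r=2/x+O(x^{-2})$.
The curve $C$ has generic equation $t^2+r(x)\,tq=0$ on $X$, so it is a thick
$4$-line. The general curve of \cite[Example 3.11]{NS} has this form. The
weights are the residues of $r\,dx$. By Theorem \ref{quadric}, $C$ is a limit
in $H_{z,r,p}$ of disjoint unions of two double lines if and only if one of the
following holds:
\begin{enumerate}
\item the multiple poles of $r$ have total order at least $4$;
\item the residues at some set of simple poles add up to $1$.
\end{enumerate}
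For instance, the curves with
$$r=\frac{\rho}{x}+\frac{2-\rho}{x-1},\qquad\rho\neq0,2,$$
all have the same triple, and only the one with $\rho=1$ lifts. So no condition
on the triple is equivalent to lifting.

For all these curves $H^1(\Hom(\ideal{Z,R}^2,\coo_R)\otimes\cam)$ is dual to
$H^0(\ideal{Z,R}^2)=0$. Hence $\coo_R[2Z]$ cannot be replaced in Theorem
\ref{main} by the larger sheaf $\Hom(\ideal{Z,R}^2,\coo_R)$.
\end{example}

\begin{example}\label{sharp}
Let $R=P=mL$, and let $Z\subset L$ be a nonempty set of simple points. Choose
weights with sum $m$ such that no nonempty proper subset has an integer sum. On
a nearby curve of $H_{z,r,p}$, each line of $R$ carries a total weight equal to
its multiplicity, by (\ref{trace}). So $R$ remains an $m$-fold line, and moves
in codimension $m-1$ in $|R|\cong\PP^m$.

On the other hand $\cam=\omega_R$, so $h(C)$ is the dimension of the space of
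$\varphi\in H^0(\coo_R)=\Cpl[t]/(t^m)$ with $\varphi\,\coo_R[2Z]\subset\coo_R$.
Every derivation of $\coo_R$ preserves the ideal $(t)$, and $\sigma$ is a
multiple of $t^{m-1}$. By (\ref{local}) the space is therefore $(t)$, and
$h(C)=m-1$. Thus the bound in Theorem \ref{main}(1) is attained for every value
of $h(C)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BE} D. Bayer and D. Eisenbud, {\it Ribbons and their canonical
embeddings}, Trans. Amer. Math. Soc. 347 (1995), 719--756.

\bibitem{Bri} J. Brian\c con, {\it Description de
$\mathrm{Hilb}^n\Cpl\{x,y\}$}, Invent. Math. 41 (1977), 45--89.

\bibitem{BH} J. Brun and A. Hirschowitz, {\it Le probl\`eme de Brill-Noether
pour les id\'eaux de $\PP^2$}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987),
171--200.

\bibitem{CP} D. Chen and M. Prado, {\it Counting differentials with fixed
residues}, arXiv:2307.04221.

\bibitem{Fog} J. Fogarty, {\it Algebraic families on an algebraic surface},
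Amer. J. Math. 90 (1968), 511--521.

\bibitem{GT} Q. Gendron and G. Tahar, {\it Abelian differentials with
prescribed singularities}, arXiv:2103.03165.

\bibitem{EGA} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique
IV}, troisi\`eme partie, Publ. Math. IH\'ES 28 (1966).

\bibitem{Har} R. Hartshorne, {\it Generalized divisors on Gorenstein schemes},
K-Theory 8 (1994), 287--339.

\bibitem{HS} R. Hartshorne and E. Schlesinger, {\it Curves in the double
plane}, Comm. Algebra 28 (2000), 5655--5676.

\bibitem{Iar} A. Iarrobino, {\it Punctual Hilbert schemes}, Mem. Amer. Math.
Soc. 188 (1977).

\bibitem{Lip} J. Lipman, {\it Free derivation modules on algebraic varieties},
Amer. J. Math. 87 (1965), 874--898.

\bibitem{Luan} Y. Luan, {\it Irreducible components of Hilbert scheme of points
on non-reduced curves}, arXiv:2210.01170.

\bibitem{NS} S. Nollet and E. Schlesinger, {\it Curves on a double surface},
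arXiv:math/0112168.

\bibitem{NS4} S. Nollet and E. Schlesinger, {\it Hilbert schemes of degree four
curves}, Compositio Math. 139 (2003), 169--196.

\bibitem{Ran} M. Rankaviita, {\it Hilbert schemes of points on plane curves via
standard families}, arXiv:2611.26290.

\end{thebibliography}

\end{document}
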